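# A Sanov theorem for sparse random graphs with unbounded degrees and Polish marks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a random graph that is uniform given its degrees, with independent vertex and edge marks in Polish spaces. We prove that its component empirical measure satisfies a large deviation principle whenever its degree distribution does so in the first-moment topology. Under a mild non-degeneracy assumption this condition is also necessary. The rate function is an explicit sum of nonnegative relative entropies. For prescribed degrees, this replaces the bounded-degree hypothesis of earlier work by convergence of the degree distribution and its mean. It also proves a conjecture of Ramanan and Yasodharan.

## 1. Previous results and what is new

For a marked graph on $n$ vertices, the component empirical measure $U_n$ is the law of the marked component seen from a uniformly chosen vertex. All large deviation principles (LDPs) below are annealed and have speed $n$.

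The best previous results that I know are the following.

* Bordenave and Caputo [BC] proved the LDP without marks for $G(n,\kappa/n)$, for $G(n,m)$, and for uniform graphs with prescribed, uniformly bounded degrees. Finite marks were added in [DA, BOPR, BPR].
* Ramanan and Yasodharan [RY, Theorem 4.13] wrote the rate function for these three models, with finite marks, as
$$\tfrac12\sum_{h\ge1}\big[H(\rho_h\|\check\rho_h)+H(\rho_h\|\hat\rho_h)\big].\tag{1}$$
They conjectured that (1) remains valid for Polish marks [RY, §1.3 C]. They also report work with Chen on bipartite and block models with finite marks, and on depth-one neighbourhoods with general marks.
* For Erdős–Rényi graphs with Polish marks, [BOPR] gives an LDP with a non-explicit rate function.
* Bordenave, Guionnet and Male [BGM] obtained explicit relative entropy rate functions for continuous edge weights, on Erdős–Rényi graphs and on graphs with prescribed bounded degrees.

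To my knowledge, all earlier LDPs for $U_n$ with prescribed degrees assume that the degrees are uniformly bounded. This paper proves four things.

1. The LDP holds for **every degree sequence whose distribution and mean converge**. No second moment, $d\log d$ moment or further maximum-degree condition is needed. Random degrees and finitely many vertex and edge types are also allowed.
2. The hypothesis on the degrees is **necessary**, provided a positive fraction of the vertices carry each edge type.
3. The **conjecture of [RY] is true**, and (1) also holds for these heavy-tailed models.
4. The LDP holds for bounded **Borel** local test functions, not only continuous ones.

With unbounded degrees and continuous marks, the usual "vertex entropy minus edge entropy" can equal $\infty-\infty$ at a measure of finite rate (Section 7). The main new tool is an additivity identity for nonnegative costs (Lemma 6), which never subtracts such terms.

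That identity is close in spirit to Bowen's splitting argument for the $f$-invariant [Bo]. The counting in Section 4 adapts the coloured configuration model of [BC], and discretising marks follows [BOPR]. Switchings go back to McKay [M]. Bollobás and Riordan [BR] showed that an untyped pairing with uniformly integrable degrees and positive limiting mean is simple with probability $e^{-o(n)}$.

## 2. Statements

### The model

Let $\mathcal X,\mathcal Y$ be Polish spaces. Vertices have marks in $\mathcal X$ and half-edges have marks in $\mathcal Y$. An oriented edge thus has a mark $e=(y,y')$, and its reversal has the mark $\bar e=(y',y)$. Fix $\nu\in\mathcal P(\mathcal X)$ and a symmetric $\xi\in\mathcal P(\mathcal Y^2)$.

Let $\mathcal G_*$ be the Polish space of connected, locally finite, rooted marked graphs up to isomorphism. Write $g[h]$ for the ball of radius $h$ around the root, and $\rho_h$ for its law under $\rho\in\mathcal P(\mathcal G_*)$. A function is *local* if it depends only on $g[h]$ for some $h$.

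Fix finite clopen partitions of $\mathcal X$ and $\mathcal Y$. Let $X_0(x)$ be the cell of $x$ and $Y_0(e)$ the ordered pair of cells of $e$. The values of positive $\nu$- or $\xi$-measure are the vertex and edge *types*. Trivial partitions give the *untyped* case, which is the setting of [RY].

In a typed graph each vertex and each oriented edge has a type, and reversing an edge reverses its type. The *typed degree* $d$ of a vertex consists of its type and the multiset of types of its outgoing edges. Let $|d|$ be the ordinary degree, and let $\mathbb D$ be the countable set of typed degrees.

Let $\mathcal P_1(\mathbb D)$ be the space of laws with finite mean degree, with the metric $\sum_d(1+|d|)\,|\alpha(d)-\alpha'(d)|$. Convergence in this space means weak convergence together with convergence of the mean. A subset is relatively compact exactly when $|d|$ is uniformly integrable over it.

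Throughout, $G_n$ is a random simple typed graph on $\{1,\dots,n\}$ that is **uniformly distributed given its typed degree sequence**. Let $\alpha_n$ be the empirical law of the typed degrees. Given $G_n$, the marks of the vertices and edges are independent, with laws $\nu$ and $\xi$ conditioned on the types.

### The rate function

Let $\mathcal U$ be the set of unimodular $\rho\in\mathcal P(\mathcal G_*)$ that are carried by trees and whose root typed degree has a law $\alpha_\rho\in\mathcal P_1(\mathbb D)$. Fix $\rho\in\mathcal U$, with mean degree $\beta$ and root mark $x_o$.

List the neighbours $v$ of the root in uniformly random order. Let $e_v$ be the mark of the edge $(o,v)$. Deleting this edge leaves a tree $a_v$ rooted at $o$ and a tree $b_v$ rooted at $v$. Define the edge law $\pi$ by
$$\mathbb E_\pi f(a,e,b)=\beta^{-1}\,\mathbb E_\rho\sum_v f(a_v,e_v,b_v).$$
By unimodularity, $\pi$ is invariant under the flip $(a,e,b)\mapsto(b,\bar e,a)$. If $\beta=0$, all terms involving $\pi$ are omitted.

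For a function $U$ of $(a,e,b)$, put $U_v=U(a_v,e_v,b_v)$ and $\mathbf U=(U_v)_v$. We write $\pi(U|W)$ for a conditional law under $\pi$. In the product $\bigotimes\pi(U|W)$ over the neighbours, the $v$-th factor is evaluated at $W_v$. For a kernel $K$, put
$$D(U|W\,\|\,K)=\mathbb E\,H\big(\mathrm{Law}(U|W)\,\|\,K(W)\big).$$
This is computed under $\rho$, unless it has the subscript $\pi$. Conditional mutual information is denoted by $\mathrm{MI}$.

Put $Z^0=Y_0(e)$, and $Z^h=(a[h-1],e,b[h-1])$ for $h\ge1$. Put $S^h=(x_o,\mathbf Z^h)$. Define
$$\begin{aligned}
R&=D\big(x_o\,\big|\,\text{typed degree of }o\ \big\|\ \nu(\cdot|X_0)\big),\\
V_h&=D\big(\mathbf Z^h\,\big|\,S^{h-1}\ \big\|\ \textstyle\bigotimes\pi(Z^h|Z^{h-1},a[h-1])\big),\\
E_1&=D_\pi\big(Z^1\,\big|\,Z^0\ \big\|\ \pi(a[0]\,|Z^0)\otimes\xi(\cdot|Y_0)\otimes\pi(b[0]\,|Z^0)\big),\\
E_h&=\mathrm{MI}_\pi\big(a[h-1];b[h-1]\,\big|\,Z^{h-1}\big)\qquad(h\ge2),
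\end{aligned}$$
and
$$I(\rho)=R+\sum_{h\ge1}\Big(V_h+\frac\beta2E_h\Big)\in[0,\infty].\tag{2}$$

### Results

**Theorem 1.** Suppose that $\alpha_n$ satisfies an LDP in $\mathcal P_1(\mathbb D)$ with good rate function $J$. Then $U_n$ satisfies an LDP in $\mathcal P(\mathcal G_*)$ with the good rate function
$$\rho\longmapsto\begin{cases}J(\alpha_\rho)+I(\rho),&\rho\in\mathcal U,\\ \infty,&\text{otherwise.}\end{cases}$$
This remains true if the weak topology is refined by making the maps $\rho\mapsto\int f_j\,d\rho$ continuous, for any given sequence $(f_j)$ of bounded Borel local functions.

**Theorem 2.** Suppose there is $c>0$ such that, almost surely, every edge type occurring in $G_n$ occurs on an outgoing edge of at least $cn$ vertices. If $U_n$ satisfies an LDP in the weak topology with a good rate function, then $\alpha_n$ satisfies one in $\mathcal P_1(\mathbb D)$ with a good rate function.

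Some such assumption is needed in Theorem 2, as is shown by a clique on $\lfloor\sqrt n\rfloor$ vertices with all other vertices isolated.

A deterministic sequence satisfies an LDP with a good rate function exactly when it converges. The two theorems therefore give the following.

**Corollary 3.** Let $G_n$ be uniform with prescribed typed degrees. If $\alpha_n\to\alpha$ in $\mathcal P_1(\mathbb D)$, then $U_n$ satisfies an LDP with good rate function equal to $I$ on $\{\rho\in\mathcal U:\alpha_\rho=\alpha\}$ and to $\infty$ elsewhere. For untyped graphs without isolated vertices, $U_n$ satisfies an LDP with a good rate function if and only if $\alpha_n$ converges in $\mathcal P_1(\mathbb N_0)$.

With two types, the first assertion covers bipartite graphs, and hence hypergraphs with prescribed vertex degrees and edge sizes.

**Theorem 4.** In the untyped case with Polish marks, define (1) using a reference degree law $\gamma$, as recalled in Section 7. For $\rho\in\mathcal U$ with $\beta>0$, the series (1) equals $H(\alpha_\rho\|\gamma)+I(\rho)$. Consequently all three LDPs of [RY, Theorem 4.13] hold with the same formulas for Polish marks. For prescribed degrees, it suffices that $\alpha_n\to\alpha$ in $\mathcal P_1(\mathbb N_0)$.

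### Standard facts

We use the chain rule for relative entropy and its monotone convergence along increasing $\sigma$-fields. We also use the following.

* **(F1)** On a Polish space, an LDP with a good rate function implies exponential tightness. An exponentially tight sequence has a subsequence satisfying an LDP with a good rate function. An LDP in a Hausdorff topology passes to any finer topology in which the sequence is exponentially tight [DZ, Exercise 4.1.10, Lemma 4.1.23, Corollary 4.2.6].
* **(F2)** Countably many real Borel functions on a Polish space are continuous in some finer Polish topology with the same Borel sets. A countable separating family of Borel functions generates the Borel $\sigma$-field [K, §§13–15].
* **(F3)** Weak limits of component empirical measures of finite graphs are unimodular [AL].

## 3. Finite approximation of the rate function

Fix $\rho\in\mathcal U$. Extend the type partitions to nested sequences of finite Borel partitions that separate points. Let $X_k(x)$ and $Y_k(e)$ be the cell and the pair of cells at level $k$, and let $X_\infty,Y_\infty$ be the identity maps.

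Define finite-valued functions $\varphi_k$ on rooted marked trees as follows. The function $\varphi_0$ is constant. For $k\ge1$, let $t$ have root mark $x$, and let its children $u$ have edge marks $e_u$ and subtrees $t_u$. Put
$$\varphi_k(t)=\begin{cases}\big(X_k(x),\ \text{the multiset of all }(Y_{k-1}(e_u),\varphi_{k-1}(t_u))\big)&\text{if there are at most $k$ children},\\ (X_k(x),*)&\text{otherwise.}\end{cases}\tag{3}$$
By induction, $\varphi_k$ determines $\varphi_{k-1}$.

For $m\ge1$, let $\psi_{h,m}(t)$ be $t[h]$ with its marks replaced by their level-$m$ cells if $t[h]$ has at most $m$ vertices, and $*$ otherwise. Unwinding (3) shows that $\varphi_{m+h}$ determines $\psi_{h,m}$. For fixed $h$, the functions $\psi_{h,m}$ generate increasing $\sigma$-fields. They separate trees of depth at most $h$, because there are only finitely many isomorphisms between two finite trees. In particular the $\varphi_k$ separate rooted trees.

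Define the level-$k$ *colour* and *star* by
$$Z_k=(\varphi_k(a),Y_k(e),\varphi_k(b)),\qquad S_k=(X_k(x_o),\mathbf Z_k).$$
With $H(\cdot|\cdot)$ denoting conditional Shannon entropy, put
$$C_k(\rho)=-H(S_k|S_0)-\mathbb E\log\nu(X_k|X_0)+\frac\beta2\Big[H_\pi(Z_k|Z_0)-\mathbb E_\pi\log\xi(Y_k|Y_0)\Big].\tag{4}$$
There are $e^{O(1+d)}$ level-$k$ stars of degree $d$, so both entropies are finite.

The aim of this section is to prove $I=\sup_kC_k$. If $x_o$ falls in a $\nu$-null cell of some level with positive probability, or $e$ in a $\xi$-null cell, then both sides are infinite. We exclude this case for the rest of the section.

**Lemma 5.** Let $U,W$ be Borel functions of $(a,e,b)$, and let $K$ be a kernel from $W$ to $U$. If the random variable $T$ determines $\mathbf W$, then, in $[0,\infty]$,
$$D\big(\mathbf U|T\,\|\textstyle\bigotimes K\big)=D\big(\mathbf U|T\,\|\bigotimes\pi(U|W)\big)+\beta D_\pi(U|W\,\|\,K).$$

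*Proof.* Suppose first that $\mathrm{Law}_\pi(W,U)$ charges a set that is null for $\mathrm{Law}_\pi(W)\otimes K$. The event that some $(W_v,U_v)$ lies in this set has positive probability, but it is null for the reference law on the left. Both sides are then infinite.

Otherwise let $f$ be the density of the first law with respect to the second. The reference law on the right has density $\prod_vf(W_v,U_v)$ with respect to the one on the left, and this product is positive $\rho$-almost surely. So the true law is absolutely continuous with respect to both reference laws or neither.

If neither, both sides are infinite. If both, the two log-densities differ by $\sum_v\log f(W_v,U_v)$. This sum has an integrable negative part, since $\beta<\infty$, and its mean is $\beta D_\pi(U|W\|K)$. ∎

### States and costs

A *state* is a triple $s=(X,Y,\varphi)$. Here $X=X_i$ and $Y=Y_j$ for some $i,j\in\mathbb N_0\cup\{\infty\}$, and $\varphi$ is a Borel map from rooted marked trees to a standard Borel space. To a state we attach the variables
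$$P=\varphi(a),\qquad Q=\varphi(b),\qquad Z=(P,Y(e),Q),\qquad S=(X(x_o),\mathbf Z).$$

Write $s\le s'$ if each component of $s$ is a Borel function of the corresponding component of $s'$. The join $s\vee s'$ records the information in both states.

A move $s\to s'$ is *legal* if $s\le s'$ and $(X',S)$ determines $\mathbf P'$. Its cost is $c(s,s')=A(s,s')+\frac\beta2B(s,s')$, where
$$\begin{aligned}
A(s,s')&=D\big(X'|S\,\|\,\nu(X'|X)\big)+D\big(\mathbf Z'|X',S\,\|\textstyle\bigotimes\pi(Z'|Z,P')\big),\\
B(s,s')&=D_\pi\big(Z'|Z\,\|\,\pi(P'|Z)\otimes\xi(Y'|Y)\otimes\pi(Q'|Z)\big).
\end{aligned}$$
Costs are nonnegative and depend only on the information in the states. The move $s\to s$ is legal and costs zero. If $r\to r'$ and $s\to s'$ are legal, then so is $r\vee s\to r'\vee s'$.

**Lemma 6 (additivity).** If $s\to s'$, $s'\to s''$ and $s\to s''$ are all legal, then, in $[0,\infty]$,
$$c(s,s'')=c(s,s')+c(s',s'').$$

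*Proof.* Put $\Delta=\mathrm{MI}_\pi(Z';P''\,|\,Z,P')$, and
$$T_1=D(X'|S\|\nu(X'|X)),\qquad T_2=D(X''|X',S\|\nu(X''|X')),$$
$$T_3=D\big(\mathbf Z''|X'',S'\,\|\textstyle\bigotimes\pi(Z''|Z',P'')\big).$$
The chain rule gives
$$A(s,s'')=T_1+T_2+D\big(\mathbf Z'|X'',S\,\|\textstyle\bigotimes\pi(Z'|Z,P'')\big)+T_3.$$
By definition,
$$A(s,s')+A(s',s'')=T_1+D\big(\mathbf Z'|X',S\,\|\textstyle\bigotimes\pi(Z'|Z,P')\big)+D\big(X''|S'\,\|\,\nu(X''|X')\big)+T_3.$$
The two middle terms add up to the conditional relative entropy of $(\mathbf Z',X'')$ given $(X',S)$ with respect to a product kernel. Applying the chain rule in the other order turns them into
$$T_2+D\big(\mathbf Z'|X'',S\,\|\textstyle\bigotimes\pi(Z'|Z,P')\big).$$
Since $(X'',S)$ determines $\mathbf P''$, Lemma 5 applies with $W=(Z,P'')$. It yields
$$A(s,s')+A(s',s'')=A(s,s'')+\beta\Delta.\tag{5}$$

For the edge terms, the chain rule gives
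$$B(s,s'')=B(s,s')+D_\pi\big(Z''|Z'\,\|\,\pi(P''|Z,P')\otimes\xi(Y''|Y')\otimes\pi(Q''|Z,Q')\big).$$
For a law $\mu$ with first marginal $\mu_1$, we have $H(\mu\|\lambda_1\otimes\lambda_2)=H(\mu\|\mu_1\otimes\lambda_2)+H(\mu_1\|\lambda_1)$. Apply this to the first and third factors. The last term becomes
$$B(s',s'')+\mathrm{MI}_\pi(P'';Z'|Z,P')+\mathrm{MI}_\pi(Q'';Z'|Z,Q').$$
Both mutual informations equal $\Delta$, by flip invariance. Thus
$$B(s,s'')=B(s,s')+B(s',s'')+2\Delta.\tag{6}$$
Substitute (6) into $c(s,s'')$ and then use (5). No subtraction is needed. ∎

**Proposition 7.** $I(\rho)=\sup_kC_k(\rho)$.

*Proof.* We compare two sequences of legal moves. The first is $s_k=(X_k,Y_k,\varphi_k)$, $k\ge0$, which is legal by (3). The second is
$$r_{-1}=s_0,\qquad r_0=(X_\infty,Y_0,\varphi_0),\qquad r_h=(X_\infty,Y_\infty,t\mapsto t[h-1])\quad(h\ge1).$$
By definition, $I=\sum_{h\ge0}c(r_{h-1},r_h)$. For any state $r$, put
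$$\Phi_k(r)=\sum_{j<k}c(r\vee s_j,\,r\vee s_{j+1}),\qquad\Phi(r)=\sup_k\Phi_k(r).$$

*Step 1: a formula for the terms of $\Phi$.* Let $s=r\vee s_j$ and $s'=r\vee s_{j+1}$. This move reveals discrete information of finite conditional entropy, so
$$\begin{aligned}
A(s,s')&=-H(S_{j+1}|S)-\mathbb E\log\nu(X'|X)+\beta H_\pi(Z'|Z,P'),\\
B(s,s')&=-H_\pi(Z'|Z)+2H_\pi(P'|Z)-\mathbb E_\pi\log\xi(Y'|Y).
\end{aligned}$$
All these terms are finite. Therefore
$$c(s,s')=-H(S_{j+1}|S)-\mathbb E\log\nu(X'|X)+\frac\beta2\big[H_\pi(Z_{j+1}|Z)-\mathbb E_\pi\log\xi(Y'|Y)\big].\tag{7}$$
Taking $r=s_0$ and summing gives $\Phi_k(s_0)=C_k$.

Write $q_m\uparrow r$ if the $\sigma$-fields generated by the three components of $q_m$ increase to those of $r$. In that case each term of $\Phi(q_m)$ converges to the corresponding term of $\Phi(r)$. Indeed, the logarithmic terms in (7) are eventually constant in $m$. The entropies converge by martingale convergence for each degree, with dominating function $O(1+\deg)$. Fatou's lemma now gives
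$$\Phi(r)\le\liminf_m\Phi(q_m).\tag{8}$$

*Step 2: exchanging moves.* Let $r\to r'$ be legal. By Lemma 6, the two routes from $r\vee s_j$ to $r'\vee s_{j+1}$, through $r'\vee s_j$ and through $r\vee s_{j+1}$, have equal cost. Applying this for $j=0,\dots,k-1$ in turn gives
$$c(r,r')+\Phi_k(r')=\Phi_k(r)+c(r\vee s_k,\,r'\vee s_k).\tag{9}$$
In particular $\Phi_k(r_{h-1})\le c(r_{h-1},r_h)+\Phi_k(r_h)$. For $h>k$ we have $s_k\le r_h$, so $\Phi_k(r_h)=0$. Hence $C_k\le I$.

*Step 3: the reverse inequality.* Let $r\to r'$ be one of the moves in the second sequence. Define $q_m$ by

* $q_m=(X_m,Y_0,\varphi_0)$ for the move $r_{-1}\to r_0$;
* $q_m=(X_\infty,Y_m,\,t\mapsto X_m(t[0]))$ for the move $r_0\to r_1$;
* $q_m=(X_\infty,Y_\infty,\,t\mapsto(t[h-1],\psi_{h,m}(t)))$ for the move $r_h\to r_{h+1}$, $h\ge1$.

In each case $r\to q_m$ is legal and $q_m\uparrow r'$. For fixed $m$ and all large $k$ we also have $q_m\le r\vee s_k$. So (9), applied to $r\to q_m$, gives
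$$\Phi(r)=c(r,q_m)+\Phi(q_m).\tag{10}$$

We claim that $\liminf_mc(r,q_m)\ge c(r,r')$. For the first move this is monotone convergence of relative entropy. For the other moves, the same principle gives $B(r,q_m)\uparrow B(r,r')$. Write $Z^{(m)}$ for the colour of $q_m$, and use unprimed and primed variables for $r$ and $r'$. Since $S$ determines $\mathbf P'$, Lemma 5 gives
$$A(r,q_m)\ge D\big(\mathbf Z^{(m)}|S\,\|\textstyle\bigotimes\pi(Z^{(m)}|Z,P')\big).$$
The right side increases to $A(r,r')$, which proves the claim.

By (8) and (10), $\Phi(r)\ge c(r,r')+\Phi(r')$. Iterating gives $\sup_kC_k=\Phi(s_0)\ge I$. ∎

## 4. Estimates at a finite level

We will repeatedly use the following consequence of uniform integrability.

**(UI)** Let $\mathcal K\subset\mathcal P_1(\mathbb D)$ be compact. For every $r$ and $\varepsilon>0$ there is $\delta>0$ with this property. In any $n$-vertex multigraph with degree law in $\mathcal K$, the $r$-neighbourhood of any set of at most $\delta n$ vertices has size and total degree at most $\varepsilon n$.

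Indeed, a set of at most $tn$ vertices has total degree at most
$$n\inf_M\Big(Mt+\sup_{\alpha\in\mathcal K}\sum_{|d|>M}|d|\alpha(d)\Big).$$
The infimum tends to zero with $t$, and we can iterate this bound.

Extend $S_k$ to rooted marked multigraphs by applying it to the universal covering tree. Up to the ordering of the neighbours, it is a Borel function of the ball of radius $k+1$. For any $\rho$, let $p_k(\rho)$ be the law of $S_k$ with the neighbours uniformly ordered. This is a law on a countable set. We write $\|\cdot\|$ for total variation distance.

**Proposition 8.** Let $n\to\infty$ along any sequence. Let $G_n$ be uniform with prescribed typed degrees, and suppose $\alpha_n\to\alpha$ in $\mathcal P_1(\mathbb D)$.

(a) For all $h$ and $\varepsilon>0$,
$$\tfrac1n\log\mathbb P\big(U_n\{g:g[h]\text{ is not a tree}\}\ge\varepsilon\big)\to-\infty.$$

Now let $\rho\in\mathcal U$ have $\alpha_\rho=\alpha$, fix $k$, and put $p=p_k(\rho)$ and $L_n=p_k(U_n)$.

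(b) If $\varepsilon_n\to0$, then $\limsup\frac1n\log\mathbb P(\|L_n-p\|\le\varepsilon_n)\le-C_k(\rho)$.

(c) If $\varepsilon>0$, then $\liminf\frac1n\log\mathbb P(\|L_n-p\|\le\varepsilon)\ge-C_k(\rho)$.

### Reduction to random pairings

Call an edge type *live* if its mean count under $\alpha$ is positive. For some $c_0>0$ and all large $n$, each live type occurs on at least $c_0n$ edges. The edges of the other types number $o(n)$. Condition on these edges and call them *frozen*. All the estimates below are uniform in the frozen edges.

Give each vertex an ordered list of typed half-edges. Pair the live half-edges uniformly at random, subject to pairing type $\tau$ with the reversed type $\bar\tau$. Every simple completion of the frozen graph arises from the same number of pairings. So the resulting multigraph, conditioned on being simple, has the required law.

Expose the pairing one edge at a time, starting from the frozen graph. Call a step *$r$-closing* if it joins vertices whose current distance is at most $r$.

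For any $\eta>0$, only $O(\eta n)$ steps have fewer than $\eta n$ possible partners. Every other step is $r$-closing with conditional probability $o(1)$, by (UI). Taking $\eta$ small in terms of $\delta$, we obtain
$$\mathbb P(\text{more than }\delta n\text{ steps are $r$-closing})\le2^{O(n)}\,o(1)^{\delta n/2}.\tag{11}$$
This is superexponentially small.

The *excess* of a pairing is the number of edges minus the number of adjacent pairs of distinct vertices. It equals the number of $1$-closing steps, and it vanishes exactly for simple graphs.

**Lemma 9.** Fix a sufficiently small $\delta>0$. Let $\mathcal A$ be any set of pairings of excess at most $\delta n$. Let $\mathcal A'$ be the set of simple pairings obtainable from a member of $\mathcal A$ by replacing at most $2\delta n$ edges. Then $|\mathcal A|\le e^{o(n)}|\mathcal A'|$, uniformly in $\mathcal A$.

*Proof.* Call an edge *bad* if it is a loop or is parallel to another edge. A pairing of excess $j\in[1,\delta n]$ has at most $2j$ bad edges, and at least $j$ of them are live.

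Choose a live bad edge with half-edges $(s,t)$. Then choose an edge $(s',t')$ of the same type that is not bad, and whose endpoints are neither equal nor adjacent to those of $(s,t)$. By (UI) there are at least $c_0n/2$ choices. Replace the two edges by $(s,t')$ and $(s',t)$. This lowers the excess by exactly one.

The switching can be recovered from the new pairing and the pair $(s,t)$. In the new pairing, $s$ and $t$ still lie at equal or adjacent vertices. By (UI) there are $o(n^2)$ such pairs.

Hence there is $\theta_n=o(n)$ such that any set of pairings of excess $j$ is at most $\theta_n/j$ times as large as the set of its switched pairings. Iterating and summing over $j$ gives
$$|\mathcal A|\le\sum_{j\ge0}\frac{\theta_n^j}{j!}|\mathcal A'|=e^{\theta_n}|\mathcal A'|.\qquad∎$$

By (11) and Lemma 9, the pairing is simple with probability $e^{-o(n)}$. Exponential upper bounds therefore transfer from pairings to simple graphs.

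A ball of radius $h$ that is not a tree contains a cycle of length at most $2h+1$. That cycle contains a frozen edge or a $2h$-closing edge. So (11) and (UI) prove (a).

Lower bounds transfer as well. For a pairing $\omega$, let $w_\varepsilon(\omega)$ be the probability, over the marks, that $\|L_n-p\|\le\varepsilon$. Suppose $\omega'$ is obtained from $\omega$ by replacing at most $2\delta n$ edges. Use the same marks on all vertices and on common edges. For small $\delta$, (UI) gives $w_\varepsilon(\omega')\ge w_{\varepsilon/2}(\omega)$.

Apply Lemma 9 to the set $\{w_{\varepsilon/2}>t,\ \text{excess}\le\delta n\}$ and integrate over $t$. This gives
$$\mathbb E[w_{\varepsilon/2};\ \text{excess}\le\delta n]\le e^{o(n)}\,\mathbb E[w_\varepsilon\mid\text{simple}].$$
In view of (11), it remains to prove (b) and (c) for the unconditioned pairing.

### Counting assignments

If $C_k=\infty$, then $p$ charges a null cell that $L_n$ almost surely does not charge, and both claims are trivial. So assume $C_k<\infty$, and use only cells of positive measure.

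An *assignment* $\sigma$ gives each vertex $i$ an ordered level-$k$ star $\sigma_i$ that refines its prescribed types. Let $L(\sigma)$ be the law of a uniform reordering of the star of a uniform vertex. Let $N_z$ be the number of half-edges of colour $z$.

The reversal of a colour $z=(P,Y,Q)$ is $\bar z=(Q,\bar Y,P)$. Call $\sigma$ *balanced* if, for every colour $z$ of live type, $N_z=N_{\bar z}$, and $N_z$ is even when $z=\bar z$.

A marked pairing *fits* $\sigma$ if both of the following hold:

* paired live half-edges have mutually reversed colours;
* the marks of all vertices and live edges lie in the cells specified by $\sigma$.

For balanced $\sigma$, the number of pairings that respect the colours is
$$\prod_{\{z,\bar z\}:\,z\ne\bar z}N_z!\prod_{z=\bar z}(N_z-1)!!=\exp\Big(\tfrac12\sum_z(N_z\log N_z-N_z)+O(\log n)\Big),$$
where $z$ ranges over colours of live type. The total number of pairings is given by the same formula with types in place of colours.

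If $L(\sigma)\to p$, uniform integrability gives $N_z/n\to\beta\,\pi(Z_k=z)$. Multiply the ratio of the two counts by the probabilities of the mark cells, and compare with (4). For any $\varepsilon_n\to0$ we obtain
$$\mathbb P(\text{fits }\sigma)=\exp\big(-n[C_k+H(S_k|S_0)]+o(n)\big),\tag{12}$$
uniformly over balanced $\sigma$ with $\|L(\sigma)-p\|\le\varepsilon_n$.

*Proof of (b).* The true stars of a marked pairing form a balanced assignment that it fits. By (12), it suffices to show that the set $\mathcal B=\{\sigma:\|L(\sigma)-p\|\le\varepsilon_n\}$ has at most $\exp(nH(S_k|S_0)+o(n))$ elements.

Let $\sigma$ be uniform in $\mathcal B$, and put $q=\mathbb EL(\sigma)$. Choose a uniform vertex and a uniform reordering of its half-edges. The resulting star has law $q$, and its level-zero part is determined by the vertex and the reordering. Therefore
$$\log|\mathcal B|\le\sum_iH(\sigma_i)\le nH_q(S_k|S_0).$$
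We have $q\to p$, the degrees are uniformly integrable, and the conditional entropy at degree $d$ is $O(1+d)$. So $H_q(S_k|S_0)\to H(S_k|S_0)$. ∎

*Proof of (c).* Choose the stars $\sigma_i$ independently, each from $p$ conditioned on its prescribed level-zero star. Use an arbitrary fixed star when the typed degree has $\alpha$-measure zero.

This random assignment has entropy $nH(S_k|S_0)+o(n)$. By the law of large numbers, $L(\sigma)\to p$ in probability. There are only $e^{O(n)}$ assignments, so for some $\varepsilon_n\to0$ at least $\exp(nH(S_k|S_0)-o(n))$ assignments satisfy $\|L(\sigma)-p\|\le\varepsilon_n$.

By flip invariance, each of them has $N_z-N_{\bar z}=o(n)$. Erase the colours of $o(n)$ live half-edges so that the remaining colours are balanced. The erased half-edges can be paired compatibly with their types. Give each such pair two mutually reversed colours.

This operation is at most $e^{o(n)}$-to-one. It produces a family $\mathcal B'$ of balanced assignments on which $L(\sigma)\to p$ uniformly, with
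$$|\mathcal B'|\ge\exp(nH(S_k|S_0)-o(n)).$$

Suppose a marked pairing fits $\sigma\in\mathcal B'$. Call a vertex $i$ *defective* if it meets a frozen edge or if $p(\sigma_i)=0$. There are $o(n)$ defective vertices.

Every star in the support of $p$ satisfies the recursion (3) at each level $j\le k$. That is, the level-$j$ value of $P$ on a half-edge is computed by (3) from the vertex cell and the level-$(j-1)$ values of $(Y,Q)$ on the other half-edges. Moreover, $Q$ on a live half-edge equals $P$ on its partner. By induction on $j$, the assigned level-$j$ values of $P$ are the true ones at distance greater than $j$ from the defective vertices.

So $\sigma$ agrees with the true stars at distance greater than $k+1$ from the defective vertices. By (UI), the remaining vertices number $o(n)$ and have total degree $o(n)$. It follows that $\|L_n-p\|=o(1)$, and that one marked pairing fits at most $e^{o(n)}$ members of $\mathcal B'$. By (12),
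$$\mathbb P(\|L_n-p\|\le\varepsilon)\ge e^{-o(n)}\sum_{\sigma\in\mathcal B'}\mathbb P(\text{fits }\sigma)\ge e^{-nC_k-o(n)}.\qquad∎$$

## 5. Proof of Theorem 1

### The topology

By (F2), refine the Polish topology on each space of radius-$h$ balls without changing its Borel sets. Do this so that every $f_j$, and the indicator of every unordered value of every $S_k$, becomes a continuous function of a ball of suitable radius.

Identify $\mathcal G_*$ with the closed set of consistent sequences in the product of these spaces. This gives a finer Polish topology on $\mathcal G_*$. It suffices to prove the LDP for the corresponding weak topology, in which every $p_k$ is continuous.

### Exponential tightness

Fix $L>0$. By (F1) there is a compact $\mathcal K\subset\mathcal P_1(\mathbb D)$ with $\mathbb P(\alpha_n\notin\mathcal K)\le e^{-Ln}$ for all $n$. We claim that for all $h,j\ge1$ there is a compact set $F_{h,j}$ of radius-$h$ balls such that, for all $n$,
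$$\mathbb P\big(\alpha_n\in\mathcal K,\ U_n\{g[h]\notin F_{h,j}\}>2/j\big)\le e^{-(L+h+j)n}.\tag{13}$$
Summing (13) over $h,j$ and applying Prokhorov's theorem then gives exponential tightness.

Condition on $G_n$, with $\alpha_n\in\mathcal K$. Call a vertex *light* if every vertex within distance $h$ of it has degree at most $M$. By (UI), we can choose $M$ so that at most $n/j$ vertices are not light.

The typed balls around light vertices fall into finitely many isomorphism classes. So for any $\delta>0$ there is a compact set $F$ that contains each of these randomly marked balls with probability at least $1-\delta$.

Each such ball meets a bounded number of the others. The light vertices can therefore be split into $\chi=\chi(M,h)$ classes, each consisting of vertices with disjoint balls. Let $N$ count the light vertices whose marked ball is outside $F$. Hölder's inequality over the classes, as in [J], gives
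$$\mathbb P(N>n/j\mid G_n)\le e^{-\theta n/j}(1+\delta e^{\theta\chi})^n\qquad(\theta>0).$$
Taking $\theta$ large and then $\delta$ small proves (13).

By (F1), every subsequence has a further subsequence along which $U_n$ satisfies an LDP with some good rate function $\tilde I$. It suffices to show that $\tilde I$ is always the function in the theorem.

### Lower bound on $\tilde I$

Suppose $\tilde I(\rho)<\infty$, and choose $\mathcal K$ as above with $L>\tilde I(\rho)$. There are neighbourhoods $O_i$ shrinking to $\rho$ and integers $n_i\to\infty$ such that
$$\mathbb P(U_{n_i}\in O_i,\ \alpha_{n_i}\in\mathcal K)\ge e^{-n_i(\tilde I(\rho)+o(1))}.$$
In particular, $\rho$ is unimodular by (F3).

The set $\mathcal K$ is weakly compact, and on it the weak and first-moment topologies agree. Hence $\alpha_\rho\in\mathcal K$, and on the events above $\alpha_{n_i}\to\alpha_\rho$ uniformly in $\mathcal P_1(\mathbb D)$.

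The LDP upper bound for $\alpha_n$ now gives $J(\alpha_\rho)\le\tilde I(\rho)$. It also gives typed degree sequences $\mathbf d_i$, with empirical laws tending to $\alpha_\rho$, such that
$$\mathbb P(U_{n_i}\in O_i\mid\mathbf d_i)\ge e^{-n_i(\tilde I(\rho)-J(\alpha_\rho)+o(1))}.$$
The sets $\{g:g[h]\text{ is not a tree}\}$ are clopen, so Proposition 8(a) shows that $\rho$ is carried by trees. Thus $\rho\in\mathcal U$.

Proposition 8(b) gives $\tilde I(\rho)-J(\alpha_\rho)\ge C_k(\rho)$ for every $k$. By Proposition 7,
$$\tilde I(\rho)\ge J(\alpha_\rho)+I(\rho).$$

### Upper bound on $\tilde I$

Let $\rho\in\mathcal U$ with $\Lambda=J(\alpha_\rho)+I(\rho)<\infty$, and fix $k\ge1$ and $\eta>0$. Proposition 8(c) holds along every sequence of degree laws converging to $\alpha_\rho$. So there is a neighbourhood of $\alpha_\rho$ on which, for all large $n$,
$$\mathbb P\big(\|p_k(U_n)-p_k(\rho)\|\le1/k\ \big|\ \alpha_n\big)\ge e^{-n(C_k(\rho)+\eta)}.$$
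Combine this with the LDP lower bound for $\alpha_n$, use $C_k\le I$, and let $\eta\to0$. This gives
$$\liminf_n\tfrac1n\log\mathbb P\big(\|p_k(U_n)-p_k(\rho)\|\le1/k\big)\ge-\Lambda.$$

By the LDP upper bound for $U_n$ and the goodness of $\tilde I$, there is $\rho^k$ with
$$\tilde I(\rho^k)\le\Lambda,\qquad\|p_k(\rho^k)-p_k(\rho)\|\le1/k.$$
Let $\rho'$ be a limit point of $(\rho^k)$. Then $\tilde I(\rho')\le\Lambda$, so $\rho'$ is carried by trees. Since $S_k$ determines $S_j$ for $j\le k$, we have $p_j(\rho')=p_j(\rho)$ for all $j$.

The unordered stars generate increasing $\sigma$-fields and separate trees. By (F2), $\rho'=\rho$. Hence $\tilde I(\rho)\le\Lambda$. ∎

## 6. Proof of Theorem 2

By contraction, $\alpha_n$ satisfies an LDP in the weak topology. It suffices to prove exponential tightness in $\mathcal P_1(\mathbb D)$. This forces the rate function to be infinite off $\mathcal P_1(\mathbb D)$, and (F1) then strengthens the topology.

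Fix $L>0$. By (F1) and Prokhorov's theorem, there are numbers $\varepsilon(M)\to0$ such that, with probability at least $1-e^{-Ln}$, the graph $G_n$ is *tame*. This means that, for every $M$, at most $\varepsilon(M)n$ vertices lie within distance $3$ of a vertex of degree greater than $M$.

Let $\mathcal K$ be the set of laws $\alpha$ such that $\mathbb P(G_n\text{ is tame}\mid\alpha_n=\alpha)\ge\frac12$ for some $n$. Then $\mathbb P(\alpha_n\notin\mathcal K)\le2e^{-Ln}$. We show that the degree is uniformly integrable over $\mathcal K$.

Fix such an $\alpha$ and $n$, and a corresponding typed degree sequence. Let $\Omega$ be the set of its simple realisations. At least half of them are tame. Choose $M_0$ with $\varepsilon(M_0)\le c/2$. For $M\ge M_0$, let $T$ be the total degree of the vertices of degree greater than $M$.

In a tame graph, choose an oriented edge $(w,w')$ with $\deg w>M$. There are $T$ choices. Then choose an oriented edge $(u',u)$ of the same type such that every vertex within distance $3$ of $u$ has degree at most $M_0$. There are at least $cn/2$ choices.

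Replace these edges by $(w,u)$ and $(u',w')$, of the same type. Since $u$ and $w$ were at distance at least $4$, the new graph belongs to $\Omega$.

The new graph has at most $M_0\varepsilon(M)n+2$ edges between vertices of degree greater than $M$ and vertices of degree at most $M_0$. This bounds the number of possibilities for $(w,u)$. There are at most $M_0n$ possibilities for $(u',w')$. Double counting gives
$$\frac{|\Omega|}2\cdot T\cdot\frac{cn}2\le|\Omega|\,\big(M_0\varepsilon(M)n+2\big)M_0n.$$
Since $T=0$ unless $n>M$,
$$\sum_{|d|>M}|d|\alpha(d)=\frac Tn\le\frac{4M_0}c\Big(M_0\varepsilon(M)+\frac2M\Big).$$
The right side tends to zero as $M\to\infty$, uniformly over $\mathcal K$. ∎

## 7. Proof of Theorem 4

We work in the untyped case. Relative entropy between exchangeable laws does not change when the order of the neighbours is forgotten, so we may keep them ordered. As in the formula for the extension kernel in [RY, Appendix A], conditional laws on edges are taken under the size-biased law $\pi$.

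### Depth $h\ge2$

Both $\check\rho_h$ and $\hat\rho_h$ first sample a tree from $\rho_{h-1}$ and then extend its branches independently. The measure $\check\rho_h$ uses the kernel $\pi(b[h-1]\,|\,Z^{h-1})$. The measure $\hat\rho_h$ uses $\pi(b[h-1]\,|\,Z^{h-1},a[h-1])$.

In [RY], $\hat\rho_h$ is specified by its density with respect to $\check\rho_h$, which is the product of the ratios of these two kernels. If that density does not exist, then $E_h=\infty$, and the next display shows that (1) is infinite in any case.

By definition and by Lemma 5,
$$H(\rho_h\|\hat\rho_h)=V_h,\qquad H(\rho_h\|\check\rho_h)=V_h+\beta E_h.$$
Their average is the $h$-th term of (2).

### Depth one

Write $Z^1=(x,y,y',x')$, where $x$ and $y$ are on the root side. Let $\lambda$ be the $\pi$-law of $x$, and let $\xi_1$ be the marginal of $\xi$.

Both $\check\rho_1$ and $\hat\rho_1$ sample the degree and the root mark from $\gamma\otimes\nu$. They then sample $(y,y',x')$ independently for each neighbour, from
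$$\check K=\pi(dy',dx')\,\xi(dy|y')\qquad\text{and}\qquad\hat K=\xi_1(dy)\,\pi(dy',dx'|x,y)$$
respectively. By the chain rule and Lemma 5, the two relative entropies in (1) are
$$H(\alpha_\rho\|\gamma)+R+V_1+\beta D_\pi(y,y',x'|x\,\|\,K),\qquad K\in\{\check K,\hat K\}.$$

For $\hat K$, the divergence in the last term is $H(\mathrm{Law}_\pi(x,y)\|\lambda\otimes\xi_1)$. By flip invariance this equals $H(\mathrm{Law}_\pi(x',y')\|\lambda\otimes\xi_1)$. For $\check K$, it is $D_\pi(x,y\,|\,x',y'\,\|\,\lambda\otimes\xi(\cdot|y'))$. By the chain rule, these two divergences add up to
$$H(\mathrm{Law}_\pi(Z^1)\|\lambda\otimes\xi\otimes\lambda)=E_1.$$
So the first term of (1) is $H(\alpha_\rho\|\gamma)+R+V_1+\frac\beta2E_1$. This proves the identity in Theorem 4.

The definition in [RY] also sets the rate to infinity unless $\rho_1$ is absolutely continuous with respect to the i.i.d.-marked star with degree law $\gamma$. This changes nothing. If $R<\infty$, then $\lambda\ll\nu$, and finiteness of $H(\alpha_\rho\|\gamma)$, $E_1$ and $V_1$ then gives that absolute continuity. When $\beta=0$, we have $I=H(\mathrm{Law}(x_o)\|\nu)$, as in [RY].

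### The three models

Prescribed degrees are covered by Corollary 3, with $\gamma=\alpha$.

The graphs $G(n,m_n)$ with $m_n/n\to\kappa/2$ and $G(n,\kappa/n)$ are uniform given their degrees. By [BC, Corollaries 1.9 and 1.10], their degree laws satisfy LDPs in the weak topology. At a law $\alpha$ with finite mean $\beta$, the rates are as follows.

* For $G(n,m_n)$, the rate is $H(\alpha\|\mathrm{Poi}(\kappa))$ if $\beta=\kappa$.
* For $G(n,\kappa/n)$, the rate is $\frac12\big(\beta\log\frac\beta\kappa-\beta+\kappa\big)+H(\alpha\|\mathrm{Poi}(\beta))$.

In all other cases the rates are infinite. With these functions $J$, the sum $J(\alpha_\rho)+I(\rho)$ is exactly the rate function of [RY]. By (F1) and Theorem 1, it remains to check that $\alpha_n$ is exponentially tight in $\mathcal P_1(\mathbb N_0)$.

In $G(n,p)$ with $p\le C/n$, a union bound and Chernoff's inequality give, for every $\theta>0$,
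$$\mathbb P(\text{some set of at most }tn\text{ vertices meets at least }\varepsilon n\text{ edges})\le2^n\exp(-\theta\varepsilon n+Cte^\theta n).$$
Given $L$, take $t=1$ and $\varepsilon=B$ large, so that this bound is at most $e^{-Ln}$. For each $j$, take $\varepsilon=1/j$, then $\theta$ large, then $t=t_j$ small, so that it is at most $e^{-(L+j)n}$.

Outside these events, at most $2Bn/M$ vertices have degree greater than $M$. Hence $\sum_{d>M}d\,\alpha_n(d)\le2/j$ whenever $M\ge2B/t_j$. This is exponential tightness.

Finally, $G(n,m_n)$ is $G(n,p)$ with $p=m_n/\binom n2$, conditioned on an event of probability at least $n^{-2}$. So it is exponentially tight as well. ∎

### Why differences of entropies do not suffice

The proof in [RY] passes through a vertex relative entropy minus $\beta/2$ times an edge relative entropy. The following example shows that this route is not available for general marks, even for Erdős–Rényi graphs.

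Take no edge marks, let $\nu$ be uniform on $[0,1]$, and let $\alpha=\mathrm{Poi}(1)$. Put $c_0=0$, and $c_d=1/(d^2\alpha(d))$ for $d\ge1$. On the Poisson Galton–Watson tree, independently give each vertex of degree $d$ a uniform mark in $[0,e^{-c_d}]$.

The branches are independent of each other and of the root data, so all $V_h$ and $E_h$ vanish. Thus $I(\rho)=\sum_{d\ge1}d^{-2}<\infty$. On the other hand, with $\tilde\alpha(d)=d\alpha(d)$,
$$H(\lambda\|\nu)\ge\sum_d\tilde\alpha(d)c_d-H(\tilde\alpha)=\infty.$$
So the depth-one vertex and edge relative entropies, taken with respect to the i.i.d.-marked tree, are both infinite.
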